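\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mt}{M^{\rm tree}}
\newcommand{\T}{{\cal T}}
\newcommand{\U}{{\cal U}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\sm}{\setminus}

\title{One-Loop ${\cal N}=8$ Supergravity NMHV Amplitudes at All Multiplicities: the Complete Set of IR and Triple-Cut Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine every linear relation with constant coefficients among the quadruple cuts that make up the box coefficients of the $n$-point NMHV one-loop superamplitude of ${\cal N}=8$ supergravity. The cuts are given by two generating functions. They obey two families of triple-cut identities, which contain the IR equations. For $n\geq7$ we prove a converse: every combination of cuts that is free of spurious poles is produced by these identities, and equals the tree amplitude times a linear form in the $s_{ab}$. The identities are therefore complete. At six points they are still complete, but further combinations without spurious poles exist. We obtain a closed formula for the number of independent cuts, which is $159,1043,4962,\ldots$ for $n=6,7,8,\ldots$.
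\end{abstract}

\section{Introduction}

The one-loop amplitudes of ${\cal N}=8$ supergravity, like those of ${\cal N}=4$ super-Yang-Mills~\cite{BDDK}, are sums of scalar box functions,
\begin{equation}
M^{\rm 1-loop}=\sum_B c_B\,F_B\,. \label{boxes}
\end{equation}
(We suppress couplings and the overall one-loop normalisation.) In gravity this structure was found in the MHV amplitudes~\cite{BDPR} and conjectured in general in~\cite{BBD}. Bjerrum-Bohr, Dunbar and Ita~\cite{BDI} tested it on the six-point next-to-MHV (NMHV) amplitude. They wrote the coefficients in terms of two generating functions, found linear identities among them, and checked with computer algebra that the boxes carry the whole IR divergence. The seven-point case followed in~\cite{NoTri}, and (\ref{boxes}) was established for all $n$ in~\cite{BV,ACK}. Hall~\cite{Hall} and Katsaroumpas, Spence and Travaglini~\cite{KST} then gave the NMHV coefficients for arbitrary $n$ as permutation sums of dressed, squared Yang-Mills coefficients.

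The $c_B$ are not independent. The divergence must take the form~\cite{IR}
\begin{equation}
M^{\rm 1-loop}\big|_{\rm div}=\frac1\epsilon\sum_{a<b}s_{ab}\ln(-s_{ab})\;\Mt\,, \label{soft}
\end{equation}
so each logarithm gives a linear equation, in which the spurious poles of the individual coefficients cancel. In planar Yang-Mills such equations belong to a larger system, which follows from dual conformal symmetry~\cite{BHT} or from residue theorems on triple cuts~\cite{BCT}. There it is also known that the absence of spurious poles singles out the NMHV tree among combinations of $R$-invariants~\cite{KS}. In gravity, identities stronger than (\ref{soft}) were noticed at six and seven points~\cite{BDI,NoTri}, and the cancellation of spurious poles has been studied for particular tree formulas~\cite{Hodges7,AFL,Trnka}.

These gravity results show that certain relations hold. To our knowledge it has remained open, even at six points, whether there are others. The number of boxes grows exponentially with $n$, and there is no dual conformal symmetry to organise them.

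In this paper we settle the question in the NMHV sector. Each $c_B$ is a sum of at most two quadruple cuts, and we treat the cuts separately. They satisfy two families of identities, (\ref{T}) and (\ref{U}) below. Our results are the following.

\medskip\noindent
{\bf (A)} {\it Let $n\geq7$. A constant linear combination of cuts has no spurious poles if and only if it is, cut by cut, a combination of the left-hand sides of (\ref{T}) and (\ref{U}). It then equals $\big(\sum t_{ab}s_{ab}\big)\Mt$ with constant $t_{ab}$. For $n=6$ this statement fails.}

\medskip\noindent
{\bf (B)} {\it For all $n\geq6$, every constant linear relation among the cuts follows from (\ref{T}), (\ref{U}) and momentum conservation. The cuts span a space of dimension}
\begin{equation}
d_n=\frac{(n-1)\,3^{n-1}+5n^2-1}{2}-(5n-2)\,2^{n-2}-6\binom n4\,. \label{dn}
\end{equation}

Thus the factor $s_{ab}\Mt$ in the IR divergence is essentially the only function without spurious poles that can be built from the boxes once $n\geq7$.

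Sections 2 and 3 derive the cuts and the identities. The methods there are standard, and the identities are gravity counterparts of those in~\cite{BHT,BCT}. We include the derivations because we need explicit denominators and signs. The new results are proved in sections 4 to 7.

\section{Box Coefficients of the $n$-Point NMHV Amplitude}

All momenta $k_i=\lambda_i\tl_i$ are outgoing, and $s_{ij}=\la ij\ra[ji]$. A capital letter denotes a set of legs and also its total momentum. We write $s_K=K^2$ and $q_K=\sum_{k\in K}\lambda_k\eta_k$, and $q$ is the total supermomentum. Outside spinor strings, juxtaposition means union, so that $Ka=K\cup\{a\}$.

The MHV tree with legs $x,y$ and a set $K$ is $\delta^{16}(q)\,h(x,K,y)/\la xy\ra^2$. Here $h$ is the half-soft function~\cite{BDPR,NSVW},
\begin{equation}
h(x,K,y)=\sum_{\text{trees on }K}\ \prod_{\text{edges }jk}\frac{[jk]}{\la jk\ra}\ \prod_{k\in K}\big(\la kx\ra\la ky\ra\big)^{\deg k-2}\,,
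\end{equation}
which can be evaluated as one determinant~\cite{Det}. The other trees are normalised so that their residue at a pole $P^2=0$ is $\int d^8\eta\,M_LM_R$. We use two known properties of trees: they have only these factorisation poles, and they fall as $z^{-2}$ under a supersymmetric BCFW shift~\cite{ACK}.

The function $h$ has degree $-2$ in each of $x$ and $y$. For $|K|\geq2$ its pole at $\la kx\ra=0$ is simple and comes from the trees in which $k$ is a leaf. Suppose a cut momentum $\ell=x\tilde x$ enters a corner with external legs $Ka$, and $y\tilde y$ leaves it. Summing over the neighbour of the leaf $a$, and using momentum conservation to eliminate $\tilde x$, gives
\begin{equation}
(\ell-k_a)^2\,h(x,Ka,y)\ \longrightarrow\ -\frac{\la y|K|a]^2}{\la ay\ra^2}\,h(a,K,y)\qquad\text{as }x\to\lambda_a\,. \label{leaf}
\end{equation}

Consider a box with a massless corner $a$ followed by corners $K,L,Q$, and put
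\begin{equation}
D=s_{Ka}s_{Qa}-s_Ks_Q=-\la a|QLK|a]\,.
\end{equation}
Its box function is $F_B=-D\,I_B/(2r_\Gamma)$, where $I_B$ is the scalar integral~\cite{BDDK}. Each solution of the four on-shell conditions contributes the state-summed product of trees, divided by $-D$, to $c_B$~\cite{Quad}. We call such a contribution a {\it cut}, and we call an $\overline{\rm MHV}$ three-point corner {\it white}.

In the NMHV sector there are two kinds of cut~\cite{Quad,Hall,KST}. The first has one white corner and three MHV corners, the one opposite the white corner being massive. The second has two opposite white corners, one MHV corner and one NMHV corner.

For the first kind, start from the triple cut with MHV corners $X_1,X_2,X_3$. Let $\ell_j=x_j\tilde x_j$ enter $X_j$. The Grassmann integrals give
\begin{equation}
J=\delta^{16}(q)\,\chi^8\prod_{j=1}^3\frac{h(x_j,X_j,x_{j+1})}{\la x_jx_{j+1}\ra^2}\,,\qquad
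\chi=\la x_1x_2\ra\la x_3\,q_{X_2}\ra-\la x_2x_3\ra\la x_1\,q_{X_1}\ra\,, \label{J3}
\end{equation}
where $\chi^8$ is the product over the eight $R$-symmetry components. Take $(X_1,X_2,X_3)=(Ka,L,Q)$ and apply (\ref{leaf}). On the quadruple cut the three spinors are $\lambda_a$ and
\begin{equation}
\la\mu|=\la a|QL\,,\qquad\la\nu|=\la a|KL\,.
\end{equation}
They obey $\la\mu a\ra=\la a\nu\ra=\la\nu\mu\ra/s_L$ and $\la\mu|K|a]=-D$. The first generating function is therefore
\begin{equation}
\begin{split}
G(a;K,L,Q)&=\delta^{16}(q)\,\frac{D\;\Xi^8}{s_L^2}\;h(a,K,\mu)\,h(\mu,L,\nu)\,h(\nu,Q,a)\,,\\
\Xi&=\la a|KL|q_L\ra-s_L\la a\,q_K\ra\,.
\end{split}\label{G}
\end{equation}
It is defined for non-empty $K,Q$ and $|L|\geq2$, and is symmetric under $K\leftrightarrow Q$.

For the second kind, start from the two-particle cut with an MHV corner $Ra$ and an NMHV corner $S$. The Grassmann integrals give $\la xy\ra^8$, and (\ref{leaf}) then produces the triple cut with a white corner $a$,
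\begin{equation}
J'=-\la ay\ra^4\la y|R|a]^2\,h(a,R,y)\,\Mt(\hat a,S,y)\,, \label{J2}
\end{equation}
in which
\begin{equation}
\hat\tl_a=\tl_a+\sum_{r\in R}\frac{\la yr\ra}{\la ya\ra}\tl_r\,,\qquad
\tilde y=\sum_{r\in R}\frac{\la ar\ra}{\la ay\ra}\tl_r\,,
\end{equation}
and likewise for the $\eta$'s. Replace $R$ by $Rb$ and apply (\ref{leaf}) at $y\to\lambda_b$. Since now $D=\la a|R|b]\la b|R|a]$, the second generating function is
\begin{equation}
H(a,b;R)=-\la ab\ra^2\la a|R|b]\la b|R|a]\;h(a,R,b)\;\Mt(\hat a,A,\hat b)\,. \label{H}
\end{equation}
Here $A$ is the set of remaining legs, and $1\leq|R|\leq n-5$. The legs $\hat a,\hat b$ have spinors $\lambda_a,\lambda_b$ and carry total momentum $k_a+k_b+R$. The NMHV tree has fewer than $n$ legs and is known explicitly~\cite{DSVW}. The function $H$ is symmetric in $a,b$.

We set $G$ and $H$ to zero outside the stated ranges. Listing corners in cyclic order, the non-zero box coefficients are
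\begin{equation}
\begin{aligned}
c^{\,a,K,L,Q}&=G(a;K,L,Q)\,,& c^{\,a,b,L,Q}&=G(a;b,L,Q)+G(b;a,Q,L)\,,\\
c^{\,a,R,b,A}&=H(a,b;R)+H(a,b;A)\,,& c^{\,a,c,b,A}&=H(a,b;c)+G(c;a,A,b)\,,
\end{aligned}
\end{equation}
where capitals denote massive corners. At six points the separate cuts are the supersymmetric versions of the singlet and non-singlet terms of~\cite{BDI}.

\section{IR Singularities}

Call a partition of a set of legs into three non-empty blocks {\it admissible} if at most one block is a single leg. The first family of identities has one member for each admissible partition of the $n$ legs:
\begin{equation}
\T(X_1,X_2,X_3)\equiv\sum_{\sigma\in S_3}{\rm sgn}\,\sigma\sum_{a\in X_{\sigma1}}G(a;X_{\sigma1}\sm a,X_{\sigma2},X_{\sigma3})=0\,. \label{T}
\end{equation}
The second has one member for each leg $a$ and each set $R$ of other legs with $1\leq|R|\leq n-4$. With $S$ the remaining legs,
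\begin{equation}
\begin{split}
\U_a(R)&\equiv\sum_{K\sqcup L=S}G(a;K,L,R)+\sum_{b\in S}H(a,b;R)-\sum_{b\in R}H(a,b;R\sm b)\\
&=\begin{cases}s_{ar}\,\Mt\,,&R=\{r\}\,,\\ 0\,,&|R|\geq2\,.\end{cases}
\end{split}\label{U}
\end{equation}

To derive (\ref{T}), consider $J$ times the one-form obtained by cutting the three propagators in $d^4\ell/(\ell_1^2\ell_2^2\ell_3^2)$.

If all corners are massive, the cut locus is a conic and the one-form is proportional to $dt/t$. At $t=0$ and $t=\infty$ the three spinors $x_j$ become parallel to a spinor different from all the $\lambda_i$. The brackets $\la x_jx_{j+1}\ra$ and $\chi$ vanish linearly there, so $J$ has a double zero.

If $X_1=\{b\}$, the locus on which this corner is MHV is a line. On it $x_3$ is constant, $x_2=x_1-\lambda_b$, and $x_1=\xi\lambda_b+zx_3$ with $\xi$ fixed. The one-form is proportional to $dz/z$. Counting powers in (\ref{J3}) gives $J=O(z^2)$ at zero and $J=O(z^{-2})$ at infinity.

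In both cases the only poles are at $\la ax_j\ra=0$, where a fourth propagator $\ell'^2$ vanishes. Up to a common factor, the residue is the product of four trees divided by $\varepsilon(\ell_1,\ell_2,\ell_3,\ell')$. The two cut momenta at a white corner span a self-dual plane. Hence the $\varepsilon$-product of the four cut momenta, taken in cyclic order starting with those two, is a universal constant times $D$. Restoring the order $\ell_1,\ell_2,\ell_3,\ell'$ gives opposite signs for white corners at the two ends of a block. The residue theorem is then (\ref{T}).

To derive (\ref{U}), put $y=R|a]+z\lambda_a$ in (\ref{J2}). This is a supersymmetric BCFW shift of the tree, and $\la y|R|a]=z\la a|R|a]$. Thus $J'=O(z^{-2})$ at infinity, and $J'$ is the sum of its pole terms. The poles of the tree give the first two sums in (\ref{U}), and those of $h$ give the third.

At $z=0$ we have $\hat k_a=-k_a\,s_S/(2k_a\cdot S)$. A propagator $(\hat k_a+K)^2$ that splits $S$ therefore takes the value $D/(2k_a\cdot R)$, where $D$ belongs to the resulting box. For a propagator that splits $R$, the roles of $R$ and $S$ are exchanged, which reverses the sign. Hence $J'(0)=-2k_a\cdot R\;\U_a(R)$. Directly from (\ref{J2}), $J'(0)=0$ for $|R|\geq2$, and $J'(0)=-s_{ar}^2\Mt$ for $R=\{r\}$. This proves (\ref{U}).

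These identities imply (\ref{soft}). The divergent parts of the box functions~\cite{BDDK,BDKint} can be written
\begin{equation}
F_B\big|_{\rm div}=-\frac1{2\epsilon^2}\sum_a\sum_X\tau_a(X)\,,\qquad
\tau_a(X)=\begin{cases}(-s_{Xa})^{-\epsilon}-(-s_X)^{-\epsilon}\,,&|X|\geq2\,,\\ \frac12(-s_{Xa})^{-\epsilon}\,,&|X|=1\,,\end{cases}
\end{equation}
where $a$ runs over the massless corners and $X$ over the two corners next to $a$. Let $C_a(X)$ be the sum of the $c_B$ in which $a$ is a massless corner next to $X$. Separate the cuts in which $a$ is white from those in which it is not. For complementary sets $R,S$ of at least two legs this gives
\begin{equation}
\begin{split}
C_a(R)-C_a(S)&=\U_a(R)-\U_a(S)+\T(S,R,a)=0\,,\\
C_a(b)&=\U_a(b)+\U_b(a)=2s_{ab}\Mt\,,
\end{split}\label{C}
\end{equation}
where $\U_a(R)$ is an empty sum if $|R|=n-3$. Since $\tau_a(R)=-\tau_a(S)$, the terms with $|X|\geq2$ cancel in pairs. What remains is $-\epsilon^{-2}\sum_{a<b}s_{ab}(-s_{ab})^{-\epsilon}\Mt$, whose divergent part is (\ref{soft}).

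\section{Spurious Poles}

We now take an arbitrary combination, with each cut counted once,
\begin{equation}
\Phi=\sum\alpha(a;K,L,Q)\,G(a;K,L,Q)+\sum e_{ab}(R)\,H(a,b;R)\,,
\end{equation}
and find the conditions for its spurious poles to cancel. We fix generic $\lambda_i$. The $\tl_i$ obeying momentum conservation then form a vector space, and we study $\Phi$ on this space.

\subsection*{The polar quadrics}

Apart from invariants $s_X$, every $\tl$-dependent denominator has the form
\begin{equation}
Z=\la i|PQ|a\ra\,,
\end{equation}
where $P,Q$ are disjoint non-empty sets containing neither $i$ nor $a$. In (\ref{G}) these are the brackets $\la k\mu\ra$ and $\la k\nu\ra$. In $H(i,a;R)$ they are the propagators $(\hat k_i+P)^2=-Z/\la ia\ra$. With $R$ the legs not named in $Z$, the factor $Z$ occurs in
\begin{equation}
\begin{gathered}
H(i,a;R)\,,\qquad G(a;Q,Pi,R)\,,\qquad G(a;Q,P,Ri)\,,\\
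G(i;P,Qa,R)\,,\qquad G(i;P,Q,Ra)\,.
\end{gathered}\label{five}
\end{equation}
If $R$ is empty, or if $|P|=|Q|=1$, then $Z$ is proportional to some $s_X$ and the pole is physical. The spurious poles are the other cases, of which there are two types.

\begin{itemize}
\item {\it Long} poles have $|P|,|Q|\geq2$.
\item {\it Short} poles have $P=\{b\}$ and $|Q|\geq2$. Then $Z$ is proportional to $\la a|Q|b]=-\la a|K|b]$, where $K=Ri$. The same pole arises for every $i\in K$, and also with $K$ and $Q$ exchanged.
\end{itemize}

We must check that there are no other coincidences. Each of these polynomials, including $s_X$, is a quadric $\sum_{j,k}u_j[jk]v_k$. Associate with it the $n$ points $(\lambda_k,u_k,v_k)$ of $\mathbb{P}^3$. In each case the points span $\mathbb{P}^3$. The quadric therefore has rank four, is irreducible, and determines the labelled configuration up to a projective transformation.

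For a long pole the points lie on a chain of three lines, carrying $Pi$, $Ria$ and $Qa$, of which the outer two are skew. For a short pole they lie on two lines, carrying $Ka$ and $Qa$, with $b$ outside their plane. For $s_X$ they lie on two skew lines. In each case no other line contains three of the points. The collinear sets thus recover the type and the labels, and the quadrics are distinct apart from the identifications just listed.

\subsection*{Long poles}

Only the five cuts (\ref{five}) can be singular. Let $\rho$ be the residue of $H(i,a;R)$. It is non-zero, because the tree in (\ref{H}) factorises into two MHV amplitudes, and the prefactor is a non-zero polynomial in the independent variables $\tl_r$, $r\in R$.

Each of $\U_a(R)$, $\U_a(Ri)$, $\U_i(R)$ and $\U_i(Ra)$ contains $H(i,a;R)$ and exactly one other cut from (\ref{five}). By (\ref{U}) none of them has a spurious pole. The five residues are therefore $\rho,-\rho,\rho,-\rho,\rho$ in the order listed, and $\Phi$ is regular exactly when
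\begin{equation}
e_{ia}(R)=\alpha(a;Q,Pi,R)-\alpha(a;Q,P,Ri)+\alpha(i;P,Qa,R)-\alpha(i;P,Q,Ra)\,. \label{pent}
\end{equation}

\subsection*{Short poles}

On $\la a|Q|b]=0$ there are four singular cuts for each $i\in K\cup Q$. For $i\in K$ and $R=K\sm i$ they are those in (\ref{five}) other than $G(a;Q,b,Ri)$, which does not exist. Let $\rho_i$ be the residue of $H(i,a;R)$. As before, $\U_a(R)$, $\U_i(R)$ and $\U_i(Ra)$ fix the other three residues, while $\U_a(K)$ gives
\begin{equation}
\sum_{i\in K\cup Q}\rho_i=0\,. \label{rhosum}
\end{equation}
The residue of $\Phi$ is $\sum_i\kappa_i\rho_i$, where for $i\in K$
\begin{equation}
\kappa_i=e_{ia}(R)-\alpha(a;Q,bi,R)-\alpha(i;b,Qa,R)+\alpha(i;b,Q,Ra)\,,
\end{equation}
and for $i\in Q$ we exchange $K$ and $Q$.

We claim that (\ref{rhosum}) is the only constant relation among the $\rho_i$. On the quadric, $\la a|Q=\zeta\,[b|$ for a scalar $\zeta$. We compute $\rho_i$, for $i\in K$, as minus the residue of $G(a;R,bi,Q)$, in which
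\begin{equation}
\la\mu|=\zeta\,[bi]\,\la i|\,,\qquad
\la\nu|=[bi]\Big(\la ai\ra\la b|-(\zeta+\la ab\ra)\la i|\Big)\,.
\end{equation}
By (\ref{G}), $\rho_i$ can be singular only at $[bi]=0$, at $\zeta=0$, at $\zeta=-\la ab\ra$, and at the zeros of $\la j\nu\ra$. These zeros are
\begin{equation}
\zeta=\zeta_{ij}\equiv\frac{\la aj\ra\la bi\ra}{\la ij\ra}\,,\qquad j\in Q\,.
\end{equation}
Exchanging $K$ and $Q$ sends $\zeta$ to $-\zeta-\la ab\ra$. It follows that the corresponding poles of $\rho_j$, for $j\in Q$, are at the same values $\zeta_{ij}$, $i\in K$. The $\zeta_{ij}$ are distinct, and differ from $0$ and $-\la ab\ra$. So only $\rho_i$ and $\rho_j$ can be singular at $\zeta_{ij}$.

This pole of $\rho_i$ is really present. Up to powers of $[bi]$ and non-zero constants, its residue is
\begin{equation}
\delta^{16}(q)\,\Xi^8\;\la i|R|a]\;[bj]\;h(a,R,i)\,h(j,Q\sm j,a)\,.
\end{equation}
The locus $\zeta=\zeta_{ij}$ is a linear space. Its free coordinates are $\tl_b$ and the $\tl_k$ with $k\in R$ or $k\in Q\sm j$, and these determine $\tl_i,\tl_j,\tl_a$. None of the factors vanishes identically on it:
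\begin{itemize}
\item The two $h$'s are non-zero polynomials in the free coordinates, and $[bi]$, $[bj]$ are non-zero sums of the $[bk]$.
\item For $k\in Q\sm j$, the spinor $\tl_a$ contains $\tl_k$ with coefficient $-\la jk\ra/\la ja\ra$, whereas $\la i|R$ does not contain it. Hence $\la i|R|a]\neq0$.
\item $\Xi$ contains $\eta_r$ for $r\in R$ but no $\eta$ from $Q$. As $|Q|\geq2$, it is independent of the components of $q$.
\end{itemize}

By (\ref{rhosum}), $\rho_i$ and $\rho_j$ have opposite non-zero residues at $\zeta_{ij}$. Therefore $\sum\kappa_i\rho_i=0$ forces $\kappa_i=\kappa_j$ for all $i\in K$ and $j\in Q$, which proves the claim.

Thus $\Phi$ is regular at the short pole exactly when all the $\kappa_i$ have a common value $\kappa$. We {\it define} an auxiliary coefficient
\begin{equation}
\alpha(a;K,b,Q)=\alpha(a;Q,b,K)=-\kappa\,,\qquad|K|,|Q|\geq2\,.
\end{equation}
The short conditions then take the form (\ref{pent}) as well. In summary, {\it $\Phi$ has no spurious poles if and only if, with suitable auxiliary coefficients, (\ref{pent}) holds for all non-empty $P,Q,R$ with $|P|+|Q|\geq3$.}

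\section{Completeness of the Identities}

In this section $n\geq7$. Write $\Delta_jf(R)=f(Rj)-f(R)$. Let $\beta$ be a totally antisymmetric function on admissible partitions, and let $\gamma_a(R)$ be arbitrary for $1\leq|R|\leq n-4$. The combination $\sum\beta\,\T+\sum\gamma_a(R)\,\U_a(R)$, with each partition counted once, has coefficients
\begin{equation}
\begin{split}
\alpha(a;K,L,Q)&=\beta(Ka,L,Q)-\beta(K,L,Qa)+\gamma_a(K)+\gamma_a(Q)\,,\\
e_{ab}(R)&=-\Delta_b\gamma_a(R)-\Delta_a\gamma_b(R)\,.
\end{split}\label{sol}
\end{equation}
The first line also defines auxiliary coefficients, and substitution shows that (\ref{sol}) solves (\ref{pent}). We shall prove that every solution has this form, by subtracting solutions (\ref{sol}) until nothing is left.

We need one elementary fact. A {\it band} $[l,u]$ is the family of subsets of a finite set whose sizes lie between $l$ and $u$. Two subsets are joined by an edge if they differ by one element.
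\begin{quote}
A band with $u\geq l+1$ is connected. If $u\geq l+2$, any weights on its oriented edges that sum to zero around every square are the differences of a function.
\end{quote}
Both statements follow by induction on the size of the set, allowing $l,u$ to be any integers. The subsets that contain a given element and those that do not form bands $[l-1,u-1]$ and $[l,u]$ on the smaller set. The edges between these two bands are labelled by the band $[l,u-1]$, which is non-empty if both are. This gives the first statement. For the second, integrate on each of the two bands. The mismatch on the joining edges is constant, because $[l,u-1]$ is connected and the square sums vanish.

\subsection*{Removing $e$}

The second line of (\ref{sol}) is a symmetrised gradient. We recover $\gamma$ by a discrete version of the classical construction of a displacement from a strain. Let $V$ be the legs other than $a,i$. For a partition $K,L,Q$ of $V$ into non-empty sets, with $|K|,|Q|\geq2$ if $|L|=1$, define
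\begin{equation}
\Omega_{ai}(K,Q)=\alpha(a;Ki,L,Q)-\alpha(a;K,L,Qi)-\alpha(i;Ka,L,Q)+\alpha(i;K,L,Qa)\,.
\end{equation}
This is antisymmetric in $a,i$ and in $K,Q$. Equation (\ref{pent}) describes the effect of moving a leg $j$ out of the middle block:
\begin{equation*}
\alpha(a;Kj,L,Q)-\alpha(a;K,Lj,Q)=-e_{aj}(K)+\alpha(j;L,Qa,K)-\alpha(j;L,Q,Ka)\,.
\end{equation*}
Apply this to the four terms of $\Omega_{ai}$. The eight terms $\alpha(j;\ldots)$ cancel in pairs. Whenever the left side is defined, we obtain
\begin{equation}
\Omega_{ai}(Kj,Q)-\Omega_{ai}(K,Q)=\Delta_ae_{ij}(K)-\Delta_ie_{aj}(K)\,. \label{dOmega}
\end{equation}

The right side does not depend on $Q$. For single legs $m,m'$, the difference $\Omega_{ai}(K,m)-\Omega_{ai}(K,m')$ is therefore constant on the band $[1,n-5]$ of $V\sm\{m,m'\}$, which is connected. These constants add correctly for any three legs, so they have the form $\phi(m)-\phi(m')$. Hence $f_{ai}(K)=\Omega_{ai}(K,m)-\phi(m)$ is independent of $m\notin K$. It is defined for $1\leq|K|\leq n-5$, can be chosen antisymmetric in $a,i$, and obeys
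\begin{equation}
\Delta_jf_{ai}=\Delta_ae_{ij}-\Delta_ie_{aj}\,.
\end{equation}
Put $v_{ai}=\frac12(f_{ai}-e_{ai})$. Then
\begin{equation}
2\Delta_jv_{ai}=\Delta_ae_{ij}-\Delta_ie_{aj}-\Delta_je_{ai}
\end{equation}
is symmetric in $i,j$. For fixed $a$, the $v_{ai}$ thus sum to zero around the squares of the band $[1,n-4]$ of the legs other than $a$. So $v_{ai}=\Delta_i\gamma_a$ for some $\gamma_a$, and $e_{ai}=-\Delta_i\gamma_a-\Delta_a\gamma_i$. After subtracting this solution we have $e=0$.

Equation (\ref{dOmega}) and antisymmetry now allow us to shrink both arguments of $\Omega_{ai}$ to single legs without changing its value. Moreover $\Omega_{ai}(k,m)=\Omega_{ai}(kj,m)=\Omega_{ai}(j,m)$, and similarly in the second argument. So $\Omega_{ai}$ is constant. Being antisymmetric, it vanishes.

\subsection*{Removing $\alpha$}

Form a graph whose vertices are the ordered admissible partitions $(X_1,X_2,X_3)$. An edge moves one leg from one block to another. The move of $a$ from $X_j$ to $X_{j+1}$, with indices modulo three, has weight $\alpha(a;X_j\sm a,X_{j+2},X_{j+1})$. The reverse move has the opposite weight. The edges correspond exactly to the coefficients $\alpha$, including the auxiliary ones. The $\beta$-terms of (\ref{sol}) are the differences of $\beta$ along the edges.

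A square in this graph moves two different legs. If they move between different pairs of blocks, its total weight vanishes by (\ref{pent}) with $e=0$. If they move between the same pair, it vanishes because $\Omega=0$.

Call the vertices with a given $X_3$ a {\it fibre}. The sets $X_3$ fill the band $[1,n-3]$. In terms of $X_1$, a fibre is the band $[2,n-3]$ if $|X_3|=1$, and the band $[1,n-|X_3|-1]$ otherwise. The fibres are connected, and neighbouring fibres are joined by edges. So the graph is connected, and this remains true for six legs.

Given an admissible partition of the legs other than $a$, carrying $a$ once around the three blocks gives a triangle. Let $w_a$ be its weight. Moving any other leg changes $w_a$ by the weights of three squares. By connectedness $w_a$ is a constant. Subtracting the solution $\gamma_a(R)=w_a/6$, which has $e=0$, makes all triangle weights vanish.

On a fibre with $|X_3|\leq n-4$ the weights are differences of a function, by the fact about bands. A fibre with $|X_3|=n-3$ is a hexagon. Moving one leg from $X_3$ to $X_1$ carries the hexagon, through six squares, to a closed path in a fibre of the previous kind. Its total weight is therefore zero too. After subtracting the differences of a function on the vertices, we may assume that all edges within fibres have weight zero.

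Now consider the edges that move $j$ from $X_3=Rj$ to $X_1$. The allowed sets $X_1$ form the band $[1,n-4]$ if $|R|=1$, and the band $[1,n-|R|-2]$ otherwise. These bands are connected, so the squares show that the weight depends only on $j$ and $R$. The same holds for moving $j$ to $X_2$, and a triangle shows that the two weights agree.

We are left with weights on the band $[1,n-3]$ of the sets $X_3$. Each square of this band lifts to a square of the graph, by moving both legs into $X_1$ while keeping $|X_2|\geq2$. These weights are therefore the differences of a function of $X_3$.

Altogether, the weights are the differences of some function $\beta$. A permutation $\sigma$ of the blocks multiplies the weights by ${\rm sgn}\,\sigma$. We may therefore replace $\beta$ by its antisymmetrisation, and the solution has the form (\ref{sol}).

We have shown that if $\Phi$ has no spurious poles then
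\begin{equation}
\Phi=\sum\beta\,\T+\sum\gamma_a(R)\,\U_a(R)=\Big(\sum_{a\neq b}\gamma_a(b)\,s_{ab}\Big)\Mt\,. \label{result}
\end{equation}
The converse is immediate, since the tree has only physical poles. This proves (A) for $n\geq7$. The argument was made at fixed $\lambda_i$, so it also holds if the coefficients are functions of the $\lambda_i$ alone.

\section{Recursion Relations and the Number of Independent Cuts}

The identity $\U_a(b)=s_{ab}\Mt$ is the supersymmetric form of the graviton recursion relation~\cite{Rec}, with legs $a,b$ shifted. Its appearance inside the IR equations was observed at six points in~\cite{BDI}. For $n\geq7$, (\ref{result}) shows that every formula for $s_{ab}\Mt$ as a constant combination of cuts is a combination of these recursion relations, up to the homogeneous identities.

In particular, $\Phi=0$ holds exactly when (\ref{result}) holds with $\sum\gamma_a(b)s_{ab}=0$. This is the first part of (B) for $n\geq7$.

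To count the relations, we find the pairs $(\beta,\gamma)$ for which every cut has coefficient zero in (\ref{sol}). The auxiliary coefficients then vanish as well, by (\ref{pent}). Since $e=0$, the second difference $\Delta_j\Delta_i\gamma_a$ is antisymmetric in $a,i$ and symmetric in $i,j$, so it vanishes. Thus $\Delta_i\gamma_a=\omega_{ai}$ is a constant antisymmetric matrix, and $\gamma_a$ is determined up to an additive constant. The vanishing of the triangle weights fixes that constant. Connectedness and antisymmetry then fix $\beta$.

Every antisymmetric $\omega$ occurs. With $\omega(X,Y)=\sum_{i\in X,j\in Y}\omega_{ij}$, take
\begin{equation}
\begin{split}
\gamma_a(R)&=\omega(a,R)-\tfrac13\sum_b\omega_{ab}\,,\\
\beta&=\tfrac13\big(\omega(X_1,X_2)+\omega(X_2,X_3)+\omega(X_3,X_1)\big)\,.
\end{split}
\end{equation}
There are therefore exactly $\binom n2$ dependencies among the $\T$'s and $\U$'s.

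The numbers of cuts and of identities are
\begin{equation}
\begin{aligned}
N_G&=\frac n2\Big(3^{n-1}-3\cdot2^{n-1}+3-(n-1)(2^{n-2}-2)\Big)\,,\\
N_H&=\binom n2\sum_{r=1}^{n-5}\binom{n-2}r\,,\\
N_\T&=\frac{3^{n-1}-2^n+1}2-\binom n2\,,\qquad N_\U=n\sum_{r=1}^{n-4}\binom{n-1}r\,.
\end{aligned}
\end{equation}
The functions $s_{ab}\Mt$ span a space of dimension $n(n-3)/2$. Hence
\begin{equation}
d_n=N_G+N_H-\Big(N_\T+N_\U-\binom n2\Big)+\frac{n(n-3)}2\,,
\end{equation}
which simplifies to (\ref{dn}). For example, the $1575$ seven-point cuts obey $532$ independent relations, so $d_7=1043$.

\section{The Six-Point Amplitude}

At six points there are $180$ two-mass hard cuts. For a set $W$ of three legs with complement $\bar W$, write them as
\begin{equation}
G_W(w,b)=G(w;b,\bar W\sm b,W\sm w)\,,\qquad w\in W\,,\ b\in\bar W\,.
\end{equation}
Let $\Sigma_W$ be their sum over $w$ and $b$. The $120$ one-mass cuts are fixed by the identities (\ref{T}) with block sizes $1,2,3$ and (\ref{U}) with $|R|=2$:
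\begin{equation}
\begin{aligned}
G(c;b,W,b')&=\tfrac12\Sigma_W-\sum_{w\in W}G_W(w,c)\,,&\bar W&=\{c,b,b'\}\,,\\
H(w,w';r)&=\tfrac12\Sigma_W-\sum_{b\in\bar W}G_W(r,b)\,,&W&=\{r,w,w'\}\,.
\end{aligned}\label{onemass}
\end{equation}
So we may take $\Phi=\sum g_W(w,b)\,G_W(w,b)$. All spurious poles are short. The conditions $\kappa_i=\kappa_j$, with $K=\{i,r\}$ and $Q=\{j,m\}$, become
\begin{equation}
g_{ajm}(a,r)+g_{ajm}(j,b)=g_{air}(a,m)+g_{air}(i,b)\,. \label{six}
\end{equation}

Only $G_W$ and $G_{\bar W}$ have a pole at $s_W=0$. By the derivation of (\ref{U}), $G_W(w,b)$ is $s_{wb}$ times the recursive term for that channel. Therefore
\begin{equation}
{\rm Res}_{s_W=0}\,\Phi=\sum_{w,b}s_{wb}\big(g_W(w,b)+g_{\bar W}(b,w)\big)\;{\rm Res}_{s_W=0}\,\Mt\,. \label{phys}
\end{equation}

We first show that (A) fails. Set $g_W(w,b)=1$ if the three pairs $\{w,b\}$, $W\sm w$, $\bar W\sm b$ are $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ in some order, and set $g=0$ otherwise. The two sides of (\ref{six}) involve the same two pairings of the legs, so (\ref{six}) holds. In the notation of~\cite{BDI}, the combination is
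\begin{equation}
{\cal L}=c^{1(34)(56)2}+c^{2(34)(56)1}+c^{3(56)(12)4}+c^{4(56)(12)3}+c^{5(12)(34)6}+c^{6(12)(34)5}\,.
\end{equation}
It has no spurious poles. By (\ref{phys}) it has a pole at $s_{134}=0$, but none at $s_{135}=0$ or $s_{136}=0$. A non-zero linear form in the $s_{ab}$ cannot vanish on both of the latter hypersurfaces. So ${\cal L}$ is not such a form times $\Mt$.

Now suppose that $\Phi=0$. Split $g$ into its even and odd parts under $g_W(w,b)\to g_{\bar W}(b,w)$. This operation preserves (\ref{six}), so each part satisfies it.

The nine $s_{wb}$ are linearly independent and sum to $-2s_W$. By (\ref{phys}), the even part is thus a constant for each $W$. By (\ref{six}), these constants are all equal. This solution is the relation $\sum_{a\neq b}\U_a(b)=0$, as one sees using (\ref{onemass}).

For the odd part, call the left side of (\ref{six}) $Y(ab,jr,im)$. It determines $g$, since it gives the pairwise sums of any three entries of $g_W$ in distinct rows and columns. It is symmetric in its first two ordered pairs by definition, and in its last two by (\ref{six}). It changes sign when all three pairs are reversed. Its definition also gives
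\begin{equation}
Y(ab,jr,im)+Y(ab,mi,rj)=Y(ab,ji,rm)+Y(ab,mr,ij)\,. \label{Yid}
\end{equation}
We can write $Y$ as a part $Y_3$, odd under the reversal of each pair, plus three terms of the form $Y_1(ab;jr|im)$, odd in one pair and even in the other two. Then (\ref{Yid}) reads
\begin{equation}
Y_1(ab;jr|im)-Y_1(ab;ji|rm)=Y_3(ab,ji,rm)-Y_3(ab,jr,im)\,.
\end{equation}
Summing cyclically over $r,i,m$ gives the Pl\"ucker relation
\begin{equation}
Y_3(ab,jr,im)+Y_3(ab,ji,mr)+Y_3(ab,jm,ri)=0\,.
\end{equation}
So $Y_3$ is fixed by its values on the five non-crossing pairings of six points. Then $Y_1$ is fixed up to one constant for each of the fifteen pairs $\{a,b\}$. There are at most twenty odd solutions.

The identities supply all twenty. Take $\sum t_{ab}\,\U_a(b)$ with $t$ antisymmetric, plus $\sum\beta\,\T$ over the partitions into three pairs. This is a relation with thirty parameters. After using (\ref{onemass}), its coefficients are odd and equal to
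\begin{equation}
g_W(w,b)=t_{wb}+\sum_{w'\in W}t_{ww'}-\sum_{b'\in\bar W}t_{bb'}+\beta(wb,\bar W\sm b,W\sm w)\,.
\end{equation}
Suppose they all vanish. Then $\beta$ is determined by $t$. Exchanging $w$ and $b$, with the other two pairs fixed, shows that all row sums of $t$ are equal, hence zero. The kernel thus has dimension at most ten, and there are at least twenty independent odd relations.

The two-mass hard cuts therefore obey exactly $21$ relations, all consequences of (\ref{T}) and (\ref{U}). This gives $d_6=159$, in agreement with (\ref{dn}), and completes the proof of (B).

The full box coefficients give even $g$. The $150$ non-zero six-point coefficients consequently obey exactly $61$ relations. Sixty of them are $C_a(R)=C_a(S)$, which is the first gravity identity of~\cite{BDI}, read for the coefficients of the $F$-functions. The remaining one says that all the two-mass hard coefficients sum to zero.

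\section{Conclusions}

We have classified the constant linear relations among the NMHV one-loop cuts of ${\cal N}=8$ supergravity for every $n\geq6$. They are generated by two families of triple-cut identities, of which the IR equations are a small part. From seven points on, cancellation of spurious poles alone forces a combination of cuts to be the tree amplitude times a linear form in the $s_{ab}$. The six-point amplitude is an exception, with an extra function ${\cal L}$ for each pairing of the legs. By parity, the same results hold in the conjugate helicity sector.

The statements concern superamplitudes, and a single helicity component may obey further relations. The restriction on the coefficients is also needed. The $z^{-2}$ fall-off of the triple cuts yields additional identities whose coefficients depend on the $\tl_i$, analogous to the bonus relations for trees~\cite{Bonus}, and we have not classified those. Nor have we treated the general N$^k$MHV sector, where four-mass boxes contribute and the spurious poles are no longer quadrics. It would be interesting to know whether the triple cuts remain complete there.

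\end{document}
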